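# A short proof of the harmonic–Einstein characterization of critical metrics for the conformal Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eddaoudi proved that the Clarke critical metrics for the ratio of the first two eigenvalues of the conformal Laplacian are described by harmonic–Einstein maps into spheres. We give a short proof that starts from the definition of criticality. It uses no stress tensors and no subdifferential calculus.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$. Metrics and symmetric two-tensors are smooth. The conformal Laplacian of a metric $g$ is
$$
L_g=\Delta_g+c_nS_g,\qquad \Delta_g=-\operatorname{div}_g\nabla,\qquad c_n=\frac{n-2}{4(n-1)},
$$
where $S_g$ is the scalar curvature. Its eigenvalues are $\lambda_1(g)<\lambda_2(g)\le\cdots$, and its first eigenspace is spanned by a positive function. When $\lambda_1(g)>0$, put $\mathcal R(g)=\lambda_2(g)/\lambda_1(g)$.

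For a symmetric two-tensor $h$, let
$$
\mathcal R^\circ_+(g;h)=\limsup_{k\to g,\ t\downarrow0}\frac{\mathcal R(k+th)-\mathcal R(k)}{t},
$$
and let $\mathcal R^\circ_-(g;h)$ be the corresponding lower limit. Here $k\to g$ in $C^r$, for any fixed $r$ with $2\le r\le\infty$.

Following [PT, E1], $g$ is *Clarke critical* if $0$ lies in the Clarke subdifferential or superdifferential. This means that $\mathcal R^\circ_+(g;h)\ge0$ for all $h$, or that $\mathcal R^\circ_-(g;h)\le0$ for all $h$. Exchanging the roles of $k$ and $k+th$ gives $\mathcal R^\circ_-(g;h)=-\mathcal R^\circ_+(g;-h)$. So the two conditions coincide, and we use the first.

**Theorem** (Eddaoudi [E1, Theorem 1.1]). *A metric $g$ with $\lambda_1(g)>0$ is Clarke critical for $\mathcal R$ if and only if there are a first eigenfunction $u>0$ and pairwise $L^2(M,g)$-orthogonal second eigenfunctions $v_1,\dots,v_m$ such that $\psi=(v_1/u,\dots,v_m/u)$ maps $M$ into $\mathbb S^{m-1}$, is harmonic for $g_u=u^{4/(n-2)}g$, and satisfies*
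$$
\psi^*g_{\mathbb S^{m-1}}=c_n\bigl(\mathcal R(g)-1\bigr)\operatorname{Ric}_{g_u}.\tag{1}
$$

### Previous proofs

I know of two proofs, both in [E1].

- The first (§§2–3) computes the stress tensor of each eigenfunction and splits the Euler–Lagrange equation into trace and trace-free parts. It then applies the conformal transformation law of the Ricci tensor.
- The second (§§2.3 and 4) covers the subcritical GJMS operators. It differentiates the conformal covariance of the energy with $u$ held fixed. For $L_g$, this equates the stress–energy tensor of $\psi$ with a multiple of the Einstein tensor, and (1) follows by trace reversal.

Both proofs import the passage between criticality and the Euler–Lagrange equation, in each direction, from Petrides and Tewodrose [PT, Theorems 3.13 and 3.14]. That theory computes Clarke derivatives of eigenvalues using a result of Ioffe. It also uses chain rules for both the Clarke and the classical subdifferential, and a mixing lemma to obtain orthogonality. Vinokurov [V] gives another general treatment of Clarke subdifferentials of eigenvalues.

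### What is new

The proof below makes two simplifications.

1. **The geometry is one pointwise identity, (4).** We differentiate the operator instead of its energy, so the volume form never varies. The derivative of (4), once integrated, is exactly equation (1). No stress tensor, trace-free decomposition, trace reversal or conformal law for Ricci curvature is needed.
2. **The nonsmooth analysis is one two-sided inequality, (7).** It comes from the variational principles for $\lambda_1$ and $\lambda_1+\lambda_2$, and it computes $\mathcal R^\circ_+$ exactly. Both implications, and the orthogonality, then follow by finite-dimensional linear algebra.

No result of [E1], [PT] or [V] is used.

The ingredients have precedents. The form $q_h$ below is the Hellmann–Feynman expression, and the product rule behind (4) is the one in the IMS localization formula. Testing with conformal variations, and holding $u$ fixed, are as in the second proof of [E1]. The link between the first variation of $\lambda_1$ and $\operatorname{Ric}_{g_u}$ is also recorded in [E2]. Lemma 2 applies the envelope argument of Danskin and Clarke [D, C] to Ky Fan's principle [F]; compare [HL] for matrices. The final separation argument is of the type used in [N, EI].

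### Standard facts

We use the min–max principle, the elliptic $H^2$ estimate, Rellich's compactness theorem, and two textbook formulas. The first is conformal covariance [LP]: for any metric $k$ and smooth $w>0$,
$$
L_{k_w}f=w^{-\frac{n+2}{n-2}}L_k(wf),\qquad k_w:=w^{\frac4{n-2}}k.\tag{2}
$$
The second is the variation of scalar curvature [B, Theorem 1.174(e)]:
$$
\frac{d}{dt}\Big|_{t=0}S_{\gamma+tH}=-\langle\operatorname{Ric}_\gamma,H\rangle_\gamma+\operatorname{div}_\gamma\bigl(\operatorname{div}_\gamma H-d\operatorname{tr}_\gamma H\bigr).\tag{3}
$$
About the last term we only need that it is a divergence.

## 2. The proof

Fix $g$ with $\lambda_1(g)>0$, and write
$$
L=L_g,\qquad \lambda_i=\lambda_i(g),\qquad \kappa=\lambda_2/\lambda_1,\qquad a=c_n(\kappa-1),\qquad E=\ker(L-\lambda_2).
$$
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(M,g)$.

Multiplying $u,v_1,\dots,v_m$ by a common positive constant does not affect the conditions in the theorem. So we let $u$ be the positive first eigenfunction with $\|u\|=1$.

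The coefficients of $L_k$ are smooth functions of the 2-jet of $k$. Hence the derivative $\dot L_h$ of $L_k$ along a path of metrics leaving $g$ with velocity $h$ depends only on $h$, and does so linearly. Set
$$
q_h(f)=(f,\dot L_hf).
$$

### The geometric identity

**Lemma 1.** *Let $v_1,\dots,v_m\in E$ and $\psi=(v_1/u,\dots,v_m/u)$. The condition*
$$
\sum_j q_h(v_j)=\kappa\,q_h(u)\quad\text{for all }h\tag{$*$}
$$
*holds if and only if $|\psi|=1$ and (1) holds. In that case $\psi$ is harmonic for $g_u$.*

*Proof.* Let $\omega\in C^\infty(M)$. By (2),
$$
L_{e^{t\omega}g}=e^{-(n+2)t\omega/4}\,L\,e^{(n-2)t\omega/4}.
$$
Since $L$ is symmetric, this gives $q_{\omega g}(f)=-\lambda\int\omega f^2\,dv_g$ whenever $Lf=\lambda f$. So $(*)$, applied to the tensors $h=\omega g$, forces $\sum_jv_j^2=u^2$. We may therefore assume $|\psi|=1$ in both directions.

For **every** metric $k$ we then have $\psi\cdot d\psi=0$ and $\psi\cdot\Delta_k\psi=|d\psi|_k^2$. The product rule for $v_j=u\psi_j$ gives
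$$
\sum_jv_jL_kv_j=uL_ku+u^2|d\psi|^2_k .
$$
Here $uL_ku=u^{\frac{2n}{n-2}}c_nS_{k_u}$, by (2) with $f=1$. Also $u^2|d\psi|_k^2=u^{\frac{2n}{n-2}}|d\psi|^2_{k_u}$. Since $dv_{g_u}=u^{\frac{2n}{n-2}}dv_g$, we obtain
$$
\boxed{\ \Bigl(\sum_jv_jL_kv_j-\kappa\,uL_ku\Bigr)dv_g=\bigl(|d\psi|^2_{k_u}-a\,S_{k_u}\bigr)\,dv_{g_u}.\ }\tag{4}
$$

Neither volume form depends on $k$. Take $k=g+th$, so that $k_u=g_u+tH$ with $H=u^{4/(n-2)}h$. Integrate (4) and differentiate at $t=0$. The derivative of $|d\psi|^2_{k_u}$ is $-\langle\psi^*g_{\mathbb S^{m-1}},H\rangle_{g_u}$, so (3) yields
$$
\sum_jq_h(v_j)-\kappa\,q_h(u)=\int_M\bigl\langle a\operatorname{Ric}_{g_u}-\psi^*g_{\mathbb S^{m-1}},\,H\bigr\rangle_{g_u}\,dv_{g_u}.
$$
As $H$ ranges over all symmetric two-tensors, $(*)$ is equivalent to (1).

Finally, (2) gives $L_{g_u}\psi=\lambda_2u^{-4/(n-2)}\psi$. Thus $\Delta_{g_u}\psi$ is pointwise a multiple of $\psi$, so it is normal to the sphere. This is the harmonic map equation. ∎

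### The Clarke derivative

**Lemma 2.** *For every $h$,*
$$
\lambda_1\,\mathcal R^\circ_+(g;h)=\max_{v\in E,\ \|v\|=1}q_h(v)-\kappa\,q_h(u).\tag{5}
$$

*Proof.* Consider any sequence of pairs $(k,t)$ with $k\to g$ and $t\downarrow0$; we omit its index. Put $k'=k+th$. For any quantity $X$ depending on the metric, write $\delta X=(X(k')-X(k))/t$.

To work in one Hilbert space, set $\rho_k=(dv_k/dv_g)^{1/2}$ and $A_k=\rho_kL_k\rho_k^{-1}$. This operator is self-adjoint on $L^2(M,g)$ and unitarily equivalent to $L_k$. Its coefficients are again smooth functions of the 2-jet of $k$. Therefore, in the norm of operators $H^2\to L^2$,
$$
A_k,\,A_{k'}\to L,\qquad \delta A\to\dot A:=\dot L_h+\dot\rho L-L\dot\rho,\tag{6}
$$
where $\dot\rho=\frac{d}{dt}\big|_{t=0}\rho_{g+th}$. If $f$ is an eigenfunction of $L$, the last two terms cancel in $(f,\dot Af)$, so $(f,\dot Af)=q_h(f)$.

Ky Fan's principle says that $\lambda_1(k)+\dots+\lambda_p(k)$ is the minimum of $\sum_{i\le p}(f_i,A_kf_i)$ over $L^2$-orthonormal $f_1,\dots,f_p\in H^2$. Indeed, expanding in an eigenbasis writes this sum as $\sum_l w_l\lambda_l(k)$ with $0\le w_l\le1$ and $\sum_l w_l=p$.

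Let $f_1,f_2$ be orthonormal first and second eigenfunctions of $A_k$, and let $f_1',f_2'$ be such a pair for $A_{k'}$. Testing each operator on the eigenfunctions of the other gives
$$
\sum_{i\le p}(f_i',\delta A\,f_i')\ \le\ \sum_{i\le p}\delta\lambda_i\ \le\ \sum_{i\le p}(f_i,\delta A\,f_i),\qquad p=1,2.\tag{7}
$$

We now pass to the limit. The metrics $k,k'$ and their scalar curvatures converge uniformly, so $\lambda_i(k),\lambda_i(k')\to\lambda_i$ by min–max. By (6) and the estimate $\|f\|_{H^2}\le C(\|Lf\|+\|f\|)$, the four eigenfunctions are bounded in $H^2$. Along a subsequence they converge weakly in $H^2$ and strongly in $L^2$.

By (6), the limits are unit eigenfunctions of $L$. Those of $f_1,f_1'$ are $\pm u$, and those of $f_2,f_2'$ are some $v,v'\in E$. Again by (6), each inner product in (7) tends to the value of $q_h$ at the corresponding limit. The cases $p=1$ and $p=2$ now give, in turn,
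$$
\delta\lambda_1\to q_h(u),\qquad q_h(v')\le\liminf\delta\lambda_2\le\limsup\delta\lambda_2\le q_h(v).
$$
Since $\lambda_1(k')\,\delta\mathcal R=\delta\lambda_2-\mathcal R(k)\,\delta\lambda_1$, along this subsequence we have
$$
q_h(v')-\kappa q_h(u)\ \le\ \lambda_1\limsup\delta\mathcal R\ \le\ q_h(v)-\kappa q_h(u).
$$

Starting from a sequence with $\delta\mathcal R\to\mathcal R^\circ_+(g;h)$, the right inequality proves "$\le$" in (5). For "$\ge$", take $k=g-th$. Then $k'=g$, so we may choose $f_2'=v'$ to be a fixed maximizer in (5) and use the left inequality. ∎

### Proof of the theorem

*Sufficiency.* Let $v_1,\dots,v_m$ be as in the theorem. Then $(*)$ holds by Lemma 1, and $\sum_j\|v_j\|^2=\|u\|^2=1$. Hence, for every $h$,
$$
\kappa\,q_h(u)=\sum_jq_h(v_j)\le\max_{v\in E,\ \|v\|=1}q_h(v).
$$
By Lemma 2, $g$ is Clarke critical.

*Necessity.* Let $g$ be Clarke critical. Define symmetric endomorphisms $B_h$ of the finite-dimensional space $E$ by
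$$
(v,B_hv)=q_h(v)-\kappa\,q_h(u)\|v\|^2 .
$$
They form a linear subspace of $\operatorname{Sym}(E)$. By Lemma 2, this subspace misses the open convex cone of negative definite endomorphisms. It is therefore contained in a hyperplane that misses the cone.

So there is a nonzero $P\in\operatorname{Sym}(E)$ with $\operatorname{tr}(PB_h)=0$ for all $h$, and $\operatorname{tr}(PX)<0$ for all negative definite $X$. The second property implies $P\ge0$. Normalize so that $\operatorname{tr}P=1$.

By the spectral theorem, $P=\sum_{j=1}^mv_j\otimes v_j$ with nonzero, pairwise orthogonal $v_j\in E$ and $\sum_j\|v_j\|^2=1$. The equations $\operatorname{tr}(PB_h)=0$ are then exactly $(*)$. By Lemma 1, $\psi$ is sphere-valued, is harmonic for $g_u$, and satisfies (1). ∎

## 3. Two complements

Neither of these is needed above.

**The tensor equation alone implies criticality.** Let $v_1,\dots,v_m\in E$ be arbitrary, put $\psi_j=v_j/u$, and assume only that
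$$
\sum_jd\psi_j\otimes d\psi_j=a\operatorname{Ric}_{g_u}.
$$
Compute in the metric $g_u$. By (2), $c_nS=\lambda_1u^{-4/(n-2)}>0$ and $\Delta\psi=aS\psi$. The contracted Bianchi identity gives
$$
0=\operatorname{div}\Bigl(\sum_jd\psi_j\otimes d\psi_j-\tfrac12|d\psi|^2g_u\Bigr)=-\Delta\psi\cdot d\psi=-\tfrac12aS\,d|\psi|^2 .
$$
So $|\psi|$ is constant. Then $aS|\psi|^2=\psi\cdot\Delta\psi=|d\psi|^2=aS$, whence $|\psi|=1$. The sufficiency argument used neither orthogonality nor harmonicity, so $g$ is Clarke critical.

**GJMS operators.** The same argument removes the dependence on [PT] from [E1, Theorem 1.2]. Let $L_k$ now denote the GJMS operator of order $2s<n$. Assume that $\lambda_1(g)$ is positive and simple, with eigenfunction $u>0$. Formula (2) holds with $n\pm2s$ in place of $n\pm2$, and with $k_w=w^{4/(n-2s)}k$.

Lemma 2 holds with the same proof, using $H^{2s}$, a sufficiently large $r$, and Gårding's inequality in the min–max step. The separation argument is unchanged. Conformal variations give $q_{\omega g}(f)=-s\lambda\int\omega f^2\,dv_g$, so $(*)$ again forces $|\psi|=1$.

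For $|\psi|=1$ and $L^0_k=L_k-L_k(1)$, covariance gives
$$
\Bigl(\sum_jv_jL_kv_j-\kappa\,uL_ku\Bigr)dv_k=\Bigl(\psi\cdot L^0_{k_u}\psi-(\kappa-1)L_{k_u}(1)\Bigr)dv_{k_u}.
$$
The left bracket vanishes at $k=g$, so the integral of the left side has first variation $\sum_jq_h(v_j)-\kappa q_h(u)$. Hence $(*)$ says that the functionals
$$
\gamma\mapsto\int_M\psi\cdot L^0_\gamma\psi\,dv_\gamma\qquad\text{and}\qquad\gamma\mapsto(\kappa-1)\int_M L_\gamma(1)\,dv_\gamma
$$
have the same gradient at $\gamma=g_u$. Since $L_\gamma(1)=\frac{n-2s}{2}Q^{(s)}_\gamma$ by the definition of $Q$-curvature, this is the tensor equation of [E1, Theorem 1.2]. Its map equation, $L^0_{g_u}\psi=(\kappa-1)L_{g_u}(1)\psi$, follows by applying covariance to $1$ and to $\psi$.
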